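\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hN}{\hat N}

\begin{document}

\title{Light scattering by atomic ensembles at arbitrary driving strength with size-independent error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond weak-field excitation, the optical depth of a large atomic ensemble is usually computed from truncated equations whose accuracy can be tested on only a few atoms. Here we derive error bounds that hold for any number of atoms and any driving strength. They are governed by one parameter $P$, which is at most four times the incident photon flux divided by the smallest collective decay rate $\gamma$. We prove that the master equation relaxes at a rate bounded below in terms of $\gamma$ and $P$ alone, however strong the coherent dipole-dipole interaction is. Keeping $K$ excitations then gives the exact steady state and transmission to within $C(P)K\sqrt{P^{K+1}/K!}$. For cumulant expansions of every order above the first we obtain a computable error bar, which falls faster than exponentially with the order whenever the computed moments pass a positivity test. We also prove a ceiling on the exact optical depth of planar samples. For lattices without guided modes, including the subradiant $0.8\lambda$ array, $P$ stays bounded as the array grows. The transmission of a fixed beam can then be computed to any fixed accuracy at a cost polynomial in the atom number.
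\end{abstract}

\maketitle

\section{Introduction}

Atoms that share a radiation field exchange photons, and the resulting resonant dipole-dipole interaction (RDDI) shifts their resonances and changes their decay rates \cite{Lehmberg}. In an ordered layer these effects are strong enough to extinguish a weak beam almost completely \cite{Bettles,Shahmoon}. Such a subradiant mirror has been realized \cite{Rui}, and experiments on arrays have now reached the regime of many excitations \cite{Douglas}. There the linear coupled-dipole model no longer applies, and the full density matrix has $4^N$ entries for $N$ atoms.

The usual remedy is a cumulant expansion \cite{RS21}. Wang, Tsai, Wang, and Jen \cite{Wang} compared its first two orders with the exact optical depth (OD) of four atoms and found that the accuracy improves with the order. For large subradiant arrays they found that the mean-field OD saturates well below the linear prediction. They left open how much the higher orders matter in large and dense samples. Related numerical work has treated infinite arrays at second order \cite{RS23} and has tied the failure of the linear model to subradiant modes \cite{Williamson,Scarlatella}. Such tests do not control the error at large $N$, and in some models raising the order does not help \cite{Fowler,Kerber}.

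Rigorous tools exist for neighboring problems. Semidefinite relaxations enclose steady-state averages in certified intervals, whose rate of convergence has been assessed numerically \cite{Robichon,Frias}. Truncation errors can be bounded a posteriori over finite times \cite{Etienney}, and photon-number moment bounds are known for a driven Kerr mode \cite{Kuo}. However, a small neglected population does not by itself imply a small steady-state error, because its effect accumulates over the relaxation time. Relaxation has been established qualitatively for a truncated lossy oscillator \cite{Rouchon}, and under sufficient conditions for driven Lindblad equations \cite{Wolff}. A size-independent spectral bound has also been obtained for strongly driven arrays \cite{Coherence}. We know of no earlier bound on the relaxation time, or on the steady-state truncation error, that is uniform in both $N$ and the RDDI at arbitrary drive.

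In this work we prove both bounds. The relaxation bound follows the Hairer--Mattingly proof of Harris's theorem for Markov chains \cite{Hairer}. The new ingredient is an exact identity showing that two evolving states of low excitation must acquire a definite overlap, for every number-conserving Hamiltonian. It follows that the necessary number of excitations is set by the photon flux and the slowest collective decay rate, and by nothing else. We then bound the error of cumulant expansions of arbitrary order, and we prove for the full master equation that the OD of a subradiant array saturates.

Section II sets up the model and proves the relaxation bound. Section III applies it to the truncated master equation and to cumulant expansions, and then treats planar arrays. Section IV summarizes the results and their limits.

\section{Excitation-number expansion method}

Consider $N$ two-level atoms at distinct positions $\bm r_\mu$, with dipoles along $x$, decay rate $\Gamma$, wave number $k=2\pi/\lambda$, and lowering operators $\sigma_\mu$. The excitation number is $\hN=\sum_\mu\sigma_\mu^\dagger\sigma_\mu$ and the ground state is $|0\rangle$. We split the RDDI matrix of Ref.~\cite{Wang}, which includes the detuning, as $G=-iJ-D/2$ with $J$ and $D$ Hermitian. The master equation is ($\hbar=1$)
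\begin{equation}
\dot\rho=\cL\rho=-i[H,\rho]+[A^\dagger-A,\rho]+\sum_j c_j\rho c_j^\dagger-\tfrac12\{R,\rho\},
\label{eq:ME}
\end{equation}
where
\begin{equation}
H=\sum_{\mu\nu}J_{\mu\nu}\sigma_\mu^\dagger\sigma_\nu,\qquad
c_j=\sum_\nu (D^{1/2})_{j\nu}\sigma_\nu,\qquad
R=\sum_jc_j^\dagger c_j,\qquad
A=\sum_\mu f_\mu^*\sigma_\mu .
\end{equation}
Here $f_\mu=\frac i2\Omega_\mu e^{ikz_\mu}$, with $\Omega_\mu$ the local Rabi frequency. For a beam of photon flux $\Phi_{\rm in}$, the transmission into the incident mode is
\begin{equation}
\cT=1-\langle A\rangle/\Phi_{\rm in},\qquad {\rm OD}=-\ln|\cT|^2 .
\label{eq:T}
\end{equation}

The decay matrix and the drive are integrals over directions $\bm s$,
\begin{equation}
D_{\mu\nu}=\int d\bm s\,\zeta(\bm s)^2e^{ik\bm s\cdot(\bm r_\mu-\bm r_\nu)},\qquad
f_\mu=\int d\bm s\,\zeta(\bm s)\,a(\bm s)\,e^{ik\bm s\cdot\bm r_\mu},
\label{eq:angular}
\end{equation}
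where $\zeta^2=3\Gamma(1-s_x^2)/8\pi$ and the beam amplitude obeys $\int d\bm s\,|a|^2\le\Phi_{\rm in}$. Let $\gamma$ be the smallest eigenvalue of $D$. It is positive, because a finite set of distinct point sources cannot have a vanishing far field. For $f\neq0$ we define
\begin{equation}
\Phi=f^\dagger D^{-1}f,\qquad P=\frac{4\Phi}{\gamma},\qquad h=4(1+2P)\,e^{2.6P}.
\label{eq:P}
\end{equation}
The Cauchy--Schwarz inequality in Eq.~(\ref{eq:angular}) gives $|f^\dagger x|^2\le\Phi_{\rm in}\,x^\dagger Dx$ for all vectors $x$, so $\Phi\le\Phi_{\rm in}$. With $g=D^{-1/2}f$ we have
\begin{equation}
A=\sum_jg_j^*c_j,\qquad \|g\|^2=\Phi,\qquad A^\dagger A\le\Phi R,\qquad R\ge\gamma\hN .
\label{eq:basic}
\end{equation}

Let $Q_K$ project onto the space $\cH_K$ with at most $K$ excitations. The $K$th truncation $\cL_K$ is Eq.~(\ref{eq:ME}) with $H$, $A$, and $c_j$ restricted to $\cH_K$. The rest of this section uses only Eq.~(\ref{eq:basic}), the relation $[H,\hN]=0$, and the fact that each $\sigma_\mu$ lowers $\hN=\sum_\mu\sigma_\mu^\dagger\sigma_\mu$ by one. \emph{It therefore applies to every $\cL_K$ as well as to $\cL$, and to any number-conserving $H$.}

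We first count excitations. For a function $\phi(\hN)$, let $\phi'=\phi(\hN+1)-\phi(\hN)$. Since $c_j\phi(\hN)=\phi(\hN+1)c_j$,
\begin{equation}
\cL^\dagger\phi=-\sum_jc_j^\dagger\phi'c_j+A^\dagger\phi'+\phi'A .
\label{eq:count}
\end{equation}
If $\phi'\ge0$, adding $\frac12\sum_j(c_j-2g_j)^\dagger\phi'(c_j-2g_j)\ge0$ gives
\begin{equation}
\cL^\dagger\phi\le-\frac12\sum_jc_j^\dagger\phi'c_j+2\Phi\phi' .
\label{eq:drift}
\end{equation}
For $\phi=\hN$ this reads
\begin{equation}
\frac{d}{dt}\langle\hN\rangle\le-\frac12\langle R\rangle+2\Phi\le-\frac\gamma2\big(\langle\hN\rangle-P\big).
\label{eq:N}
\end{equation}
For $\phi=\binom{\hN}{l}$ we have $\phi'=\binom{\hN}{l-1}$ and $\sum_jc_j^\dagger\phi'c_j\ge\gamma l\phi$. A steady state thus obeys $l\langle\phi\rangle\le P\langle\phi'\rangle$. Let $q_l$ be its probability of having at least $l$ excitations. Then
\begin{equation}
q_l\le\Big\langle\binom{\hN}{l}\Big\rangle\le\frac{P^l}{l!},\qquad
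\langle R(1-Q_l)\rangle\le4\Phi q_l ,
\label{eq:tail}
\end{equation}
where the last inequality comes from $\phi=\max(\hN-l,0)$. Its case $l=0$ is $\langle R\rangle\le4\Phi$. The moment bound is the multimode counterpart of the one in Ref.~\cite{Kuo}.

We now bound the relaxation time. Let $W=1+\hN/h$ and $\|X\|_W=\|W^{1/2}XW^{1/2}\|_1\ge\|X\|_1$, where $\|\cdot\|_1$ is the trace norm.

\medskip\noindent\textbf{Result 1.} \emph{Let $t_*=3\ln2/\gamma$. Every traceless Hermitian $X$ satisfies}
\begin{equation}
\|e^{t_*\cL}X\|_W\le\Big(1-\frac1{4h}\Big)\|X\|_W .
\label{eq:mix}
\end{equation}
\emph{Hence the steady state is unique, the Liouvillian gap is at least $\gamma/(9h)$, and}
\begin{equation}
\|X\|_1\le\frac{9h}{\gamma}\|\cL X\|_W,\qquad
|\Tr AX|\le3\sqrt P\,h^{3/2}\|\cL X\|_W .
\label{eq:stab}
\end{equation}

The proof rests on the operator $U=u(t)^{\hN}$ with $0\le u\le1$. It equals $|0\rangle\langle0|$ at $u=0$ and the identity at $u=1$. We have $U'=-(1-u)U$ and
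$\partial_tU=\dot u\sum_\mu\sigma_\mu^\dagger U\sigma_\mu=\dot u\sum_{ij}(D^{-1})_{ij}c_i^\dagger Uc_j$.
Suppose that the matrix $B=(1-u)+\dot uD^{-1}$ is positive definite. Completing the square in Eq.~(\ref{eq:count}) gives the identity
\begin{equation}
(\partial_t+\cL^\dagger)U=\sum_{ij}B_{ij}(c_i-y_i)^\dagger U(c_j-y_j)-\chi U,
\label{eq:id}
\end{equation}
with $y=(1-u)B^{-1}g$ and $\chi=(1-u)^2g^\dagger B^{-1}g$. The Hamiltonian has dropped out. We apply this identity twice, to two arbitrary evolving states $\rho_1(t)$ and $\rho_2(t)$.

\emph{Step 1: each state populates the ground state.} On $[0,t_1]$, with $t_1=2\ln2/\gamma$, take $u=1-\frac12e^{\gamma t/2}$, which falls from $1/2$ to $0$. Then $B\ge(1-u)/2$, so $\chi\le2(1-u)\Phi$ and $\int\chi\,dt\le P/2$. The sum in Eq.~(\ref{eq:id}) is nonnegative, so $d\langle U\rangle/dt\ge-\chi\langle U\rangle$. With Jensen's inequality,
\begin{equation}
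p_i\equiv\langle0|\rho_i(t_1)|0\rangle\ge e^{-P/2}\,2^{-\Tr\hN\rho_i(0)},\qquad i=1,2.
\label{eq:vac}
\end{equation}

\emph{Step 2: ground-state population forces an overlap.} This step is needed because two quantum states can both populate $|0\rangle$ and still be orthogonal. On $[t_1,t_*]$ take $u=e^{\gamma(t-t_1)}-1$, which rises from $0$ to $1$. Now $\dot u=\gamma(1+u)$, so $1-u<B\le2$. Thus $\chi\le(1-u)\Phi$ and $\int\chi\,dt\le(2\ln2-1)\Phi/\gamma\le P/10$. Define the vectors of operators
\begin{equation}
b=(B/2)^{1/2}(c-y),\qquad \tilde b=(1-B/2)^{1/2}(c-y).
\end{equation}
Shifting jump operators by constants only changes the Hamiltonian. Hence $\cL$ has Lindblad form with jumps $b_j,\tilde b_j$ and some Hamiltonian $\tilde H(t)$.

Add an auxiliary qubit with Pauli matrix $\tau_z$, and evolve with Hamiltonian $\tilde H\otimes1$ and jumps $b_j\otimes\tau_z$ and $\tilde b_j\otimes1$. This evolution preserves positivity of the block matrix
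\begin{equation}
\begin{pmatrix}\rho_1&Z\\ Z^\dagger&\rho_2\end{pmatrix}.
\label{eq:block}
\end{equation}
The diagonal blocks follow $\cL$. The off-diagonal block follows $\dot Z=\cL Z-2\sum_jb_jZb_j^\dagger$, a two-sided master equation of the kind used in quantum metrology \cite{Gammelmark}. The extra term cancels the sum in Eq.~(\ref{eq:id}), which leaves $d\Tr(UZ)/dt=-\chi\Tr(UZ)$.

Choose $Z(t_1)=\rho_1(t_1)|0\rangle\langle0|\rho_2(t_1)/\sqrt{p_1p_2}$. This has the form $\rho_1^{1/2}V\rho_2^{1/2}$ with $\|V\|=1$, so the matrix (\ref{eq:block}) is positive. Since $\langle0|Z(t_1)|0\rangle=\sqrt{p_1p_2}$,
\begin{equation}
\Tr Z(t_*)\ge e^{-P/10}\sqrt{p_1p_2}.
\label{eq:overlap}
\end{equation}

\emph{Step 3: the overlap gives a contraction.} Put $s=\Tr W(\rho_1+\rho_2)$. Positivity of the matrix (\ref{eq:block}) implies a weighted Fuchs--van de Graaf inequality \cite{Fuchs},
\begin{equation}
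\|\rho_1-\rho_2\|_W^2+4|\Tr WZ|^2\le s^2 .
\label{eq:FvG}
\end{equation}
To check it, conjugate all blocks by $W^{1/2}$. Let $a_i^\pm$ be the traces of the new diagonal blocks on the positive and nonpositive subspaces of their difference. Then $|\Tr WZ|\le\sum_\pm(a_1^\pm a_2^\pm)^{1/2}$. The two plane vectors $\big(\pm(a_1^\pm-a_2^\pm),\,2(a_1^\pm a_2^\pm)^{1/2}\big)$ have lengths $a_1^\pm+a_2^\pm$, and the triangle inequality gives Eq.~(\ref{eq:FvG}).

Write $m(t)=\Tr\hN(\rho_1+\rho_2)$, so that $s=2+m/h$. Set $m(0)=2P+d$ and $\delta=e^{-2.6P}$, and note that $(2P+1)/h=\delta/4$. Equation (\ref{eq:N}) gives $m(t_*)\le2P+2^{-3/2}d$. We claim that
\begin{equation}
\|\rho_1(t_*)-\rho_2(t_*)\|_W\le\Big(1-\frac1{4h}\Big)s(0).
\label{eq:pair}
\end{equation}
If $d\ge1$, then $s(0)\le9d/4$ and $s(t_*)\le s(0)-0.64\,d/h$, which proves the claim.

If $d<1$, then $m\le2P+1$ and $s\le9/4$ at both times, and $s(t_*)\le s(0)+2P/h$. Because $1.2+\ln4<2.6$, Eqs.~(\ref{eq:vac}) and (\ref{eq:overlap}) give $\Tr Z(t_*)\ge\sqrt{\delta/2}$. Positivity also gives $|\Tr\hN Z|\le m/2$. At time $t_*$, therefore, $|\Tr WZ|^2\ge(\sqrt{\delta/2}-\delta/8)^2\ge\delta/3$. By Eq.~(\ref{eq:FvG}), the left side of Eq.~(\ref{eq:pair}) is at most
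\begin{equation}
s(t_*)-\frac{2\delta}{3s(t_*)}\le s(0)+\frac{2P}h-\frac\delta4=s(0)-\frac1h ,
\end{equation}
which again proves the claim.

Splitting $W^{1/2}XW^{1/2}$ into its positive and negative parts writes any traceless Hermitian $X$ as $\kappa[\rho_1(0)-\rho_2(0)]$ with $\|X\|_W=\kappa s(0)$. Equation (\ref{eq:mix}) follows, and so does the gap, since $4ht_*<9h/\gamma$.

For Eq.~(\ref{eq:stab}), write $X=-\int_0^\infty e^{t\cL}\cL X\,dt$ and cut the integral into intervals of length $t_*$. By Eq.~(\ref{eq:mix}), the $W$ norms of the integrand at the left endpoints sum to at most $4h\|\cL X\|_W$. The trace norm cannot grow within an interval, which gives the first bound. For an evolution starting from any state $\omega$, Eqs.~(\ref{eq:basic}) and (\ref{eq:N}) and $\Phi t_*\le0.52P$ give
\begin{equation}
\int_0^{t_*}|\langle A\rangle|\,dt\le\sqrt{\Phi t_*\big(2\Tr\hN\omega+4\Phi t_*\big)}\le\sqrt{0.52Ph}\;\Tr W\omega .
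\end{equation}
Applying this to the two states of the above splitting in each interval gives the second bound. This completes the proof of Result 1.

\section{Bounds on multiexcitation effects}

Equation (\ref{eq:stab}) converts the residual of any approximate solution into a bound on its error. We apply it first to the truncation $\cL_K$ and then to cumulant expansions, and we finish with planar arrays. From here on $\rho$ and $\cT$ refer to the exact steady state.

\subsection{Distance to the exact steady state}

Let $\rho^{(K)}$ and $\cT_K$ be the steady state and transmission of $\cL_K$. They follow from a linear system with at most $(N+1)^{2K}$ unknowns.

\medskip\noindent\textbf{Result 2.} \emph{For all atom numbers, positions, detunings, and driving strengths, and for every $K\ge1$,}
\begin{equation}
\max\big\{\|\rho-\rho^{(K)}\|_1,\ |\cT-\cT_K|\big\}\le\epsilon_K\equiv37\sqrt h\,(h+K)\sqrt{\frac{P^{K+1}}{K!}} .
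\label{eq:main}
\end{equation}

To prove this, write $Q=Q_K$ and $\Pi=Q_{K+1}-Q_K$, and take the traceless operator $X=Q\rho Q-(1-q_{K+1})\rho^{(K)}$. Both $H$ and $R$ commute with $Q$, so the equation $Q(\cL\rho)Q=0$ becomes
\begin{equation}
\cL_KX=A\Pi\rho Q+Q\rho\Pi A^\dagger-\sum_jc_j\big(\Pi\rho Q_{K+1}+Q\rho\Pi\big)c_j^\dagger .
\end{equation}
For any operators $E_j,F_j$ we have $\|\sum_jE_j\rho F_j^\dagger\|_1^2\le\sum_j\langle E_j^\dagger E_j\rangle\sum_j\langle F_j^\dagger F_j\rangle$. By Eqs.~(\ref{eq:basic}) and (\ref{eq:tail}), each drive term then has trace norm at most $2\Phi\sqrt{q_K}$, and each of the two jump terms at most $4\Phi\sqrt{q_K}$. Hence $\|\cL_KX\|_W\le12\Phi(1+K/h)\sqrt{q_K}$, and Result 1 for $\cL_K$ gives
\begin{equation}
\|X\|_1\le27P(h+K)\sqrt{q_K},\qquad |\Tr AX|\le36\,\Phi\sqrt h\,(h+K)\sqrt{Pq_K}.
\end{equation}

The remainder is $\rho-\rho^{(K)}-X=(\rho-Q\rho Q)-q_{K+1}\rho^{(K)}$, whose trace norm is at most $3\sqrt{q_{K+1}}$. Its first part contributes $\langle(1-Q_{K-1})A(1-Q_K)\rangle$ to the average of $A$, which has modulus at most $2\Phi q_K$ by Eq.~(\ref{eq:tail}). Its second part also contributes at most $2\Phi q_K$, since $|\Tr A\rho^{(K)}|\le2\Phi$. Each of $Pq_K$, $q_{K+1}$, and $q_K^2\le q_1q_K$ is at most $P^{K+1}/K!$. Adding the terms and using $\Phi\le\Phi_{\rm in}$ proves Eq.~(\ref{eq:main}).

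Whenever $|\cT_K|>\epsilon_K$, the exact OD thus lies between the two values $-2\ln(|\cT_K|\pm\epsilon_K)$. Since $P^K/K!\le e^{-2K}$ for $K\ge e^3P$, an accuracy $\epsilon$ in $\cT$ costs
\begin{equation}
N^{O(1+P+\ln(1/\epsilon))}
\label{eq:cost}
\end{equation}
arithmetic operations. Neither $N$ nor the coherent RDDI appears in the exponent.

The case $K=1$ also controls the linear model, in which $G\alpha+f=0$ and $\cT_{\rm lin}=1-f^\dagger\alpha/\Phi_{\rm in}$. From $\alpha^\dagger D\alpha=2\,{\rm Re}\,f^\dagger\alpha$ we get $|f^\dagger\alpha|\le2\Phi$ and $\|\alpha\|^2\le P$. Let $|\alpha\rangle=\sum_\mu\alpha_\mu\sigma_\mu^\dagger|0\rangle$ and $|\psi\rangle=|0\rangle+|\alpha\rangle$. Substitution gives $\cL_1|\psi\rangle\langle\psi|=-(f^\dagger\alpha)|0\rangle\langle\alpha|+{\rm H.c.}$, which has $W$ norm at most $4.5\Phi\sqrt P$. Normalizing $\psi$ changes $\langle\psi|A|\psi\rangle=f^\dagger\alpha$ by at most $2\Phi P$. Equations (\ref{eq:stab}) and (\ref{eq:main}) then yield
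\begin{equation}
|\cT-\cT_{\rm lin}|\le\epsilon_1+(13.5h^{3/2}+2)P\le60h^{3/2}P .
\label{eq:lin}
\end{equation}
The linear model therefore becomes exact as $P\to0$, uniformly over all ensembles.

As an observable, $A$ entered these estimates only as a lowering operator obeying $A^\dagger A\le\Phi R$. If another mode $\sum_jv_j^*c_j$ is detected, the transmission errors here and in Sec.~III\,B are multiplied by $\|v\|/\sqrt{\Phi_{\rm in}}$. For the on-axis detection of a Gaussian beam of waist $w_0$ used in Ref.~\cite{Wang}, this factor is at most $\sqrt{N\Gamma/\gamma}/(kw_0)$. It enters the required $K$ only through its logarithm.

Two examples show that the form of the bounds is essentially optimal for the class of equations covered. First take $D=\gamma$, $H=0$, and $f_\mu=\frac\gamma2\sqrt{P/N}$. The steady state $\rho_\infty$ is a product of single-atom states with population $P/(N+2P)$ and determinant $[P/(N+2P)]^2$. As $N\to\infty$ it becomes pure, with a Poisson number distribution of mean $P$. Its block between the sectors $\hN=K+1$ and $\hN=0$ then has trace norm $e^{-P}\sqrt{P^{K+1}/(K+1)!}$, and no state on $\cH_K$ can be closer to it than this. The trace-norm bound in Eq.~(\ref{eq:main}) is thus sharp up to a factor $C(P)K^{3/2}$.

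Next add the (nondipolar) Hamiltonian $H=\Lambda|0\rangle\langle0|$, with $\Lambda=\gamma e^{P/4}$ and $P$ large. For large $N$ we have $\|\cL\rho_\infty\|_1=O(\Lambda e^{-P/2})$. For $X_0=|0\rangle\langle0|+(i\Lambda^{-1}A^\dagger|0\rangle\langle0|+{\rm H.c.})$, the Hamiltonian term cancels the action of the drive on $|0\rangle\langle0|$, and $\|\cL X_0\|_1=O(\gamma^2P/\Lambda)$. The trace norm of $e^{t\cL}(\rho_\infty-X_0)$ starts near $2$ and so stays above $1$ for a time of order $e^{P/4}/(\gamma P)$. An exponential dependence on $P$ in Result 1 is therefore unavoidable.

\subsection{Role of higher-order cumulants}

Take any solution of the steady-state cumulant equations of order $n\ge2$, with conjugate operators assigned conjugate averages. Setting all joint cumulants of more than $n$ atoms to zero extends it to a linear functional $\cE$ on all operators. It satisfies $\cE(1)=1$, and $\cE(\cL^\dagger O)=0$ whenever $O$ acts on at most $n$ atoms. Its prediction is $\cT^{(n)}=1-\cE(A)/\Phi_{\rm in}$.

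Let $K=\lfloor n/2\rfloor$. For a set $I$ of atoms, write $\sigma_I=\prod_{\mu\in I}\sigma_\mu$ and $|I\rangle=\sigma_I^\dagger|0\rangle$. We define the moment matrix $M$ on $\cH_{K+1}$ and its high-order part $M'$ by
\begin{equation}
\langle I'|M|I\rangle=\cE(\sigma_I^\dagger\sigma_{I'}),\qquad M'=M-Q_{K-1}MQ_{K-1}.
\end{equation}
For fixed $n$, both follow from the solution at a cost polynomial in $N$.

\medskip\noindent\textbf{Result 3.} \emph{Every such solution obeys}
\begin{equation}
|\cT-\cT^{(n)}|\le48\,(1+P^{-1/2})\,h^{3/2}(K+2)^2\,8^{K+2}\,\frac{\|G\|}\gamma\,\|M'\|_1 .
\label{eq:cum}
\end{equation}
\emph{If $M$ is positive semidefinite, as it is for every physical state, then also}
\begin{equation}
\|M'\|_1\le2\sqrt{(1+P)\,e^P\,P^K/K!}.
\label{eq:pos}
\end{equation}

To prove this we build an operator that has the given moments. Let $\cS X=\sum_\mu\sigma_\mu X\sigma_\mu^\dagger$. Then $e^{\cS}X=\sum_I\sigma_IX\sigma_I^\dagger$, so $\langle I'|e^{\cS}X|I\rangle=\Tr(\sigma_I^\dagger\sigma_{I'}X)$. The operator $X=e^{-\cS}M$ is therefore Hermitian, has unit trace, and reproduces $\cE(\sigma_I^\dagger\sigma_{I'})$ for $|I|,|I'|\le K+1$.

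The adjoint of Eq.~(\ref{eq:ME}) can be written as
\begin{equation}
\cL^\dagger O=\sum_\mu\Big([O,\sigma_\mu^\dagger]F_\mu+F_\mu^\dagger[\sigma_\mu,O]\Big),\qquad F_\mu=f_\mu+\sum_\nu G_{\mu\nu}\sigma_\nu .
\end{equation}
Acting on $\sigma_I^\dagger\sigma_{I'}$, it raises each of $|I|$ and $|I'|$ by at most one. For $|I|,|I'|\le K$ the operator $\sigma_I^\dagger\sigma_{I'}$ involves at most $n$ atoms, so the cumulant equations imply $Q_K(e^{\cS}\cL X)Q_K=0$. The contribution of $M-M'$ to $e^{\cS}\cL X$ is supported on $\cH_K$. Hence
\begin{equation}
\cL X=e^{-\cS}\big(Y-Q_KYQ_K\big),\qquad Y=e^{\cS}\cL e^{-\cS}M' .
\label{eq:res}
\end{equation}

The map $\cS^l/l!$ is completely positive, and its adjoint sends $1$ to $\binom{\hN}{l}$. On operators supported on $\cH_j$, the maps $e^{\pm\cS}$ therefore enlarge the trace norm by at most $2^j$. On operators supported on $\cH_{K+1}$, $\cL$ enlarges it by at most
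\begin{equation}
4(K+1)\|G\|+4\sqrt{K+2}\,\|f\|\le4(K+2)(1+\sqrt P)\|G\|,
\end{equation}
where we used $\gamma\le\|D\|\le2\|G\|$ and $\|f\|^2\le\|D\|\Phi$. The other operations in Eq.~(\ref{eq:res}) contribute $2^{K+2}\cdot2\cdot2^{K+2}\cdot2^{K+1}=8^{K+2}$. Since $\cL X$ is supported on $\cH_{K+2}$, we have $\|\cL X\|_W\le(K+2)\|\cL X\|_1$. Applying Eq.~(\ref{eq:stab}) to $X-\rho$ and using $\Phi_{\rm in}\ge\gamma P/4$ gives Eq.~(\ref{eq:cum}).

Now suppose $M\ge0$. Then $\cE(O^\dagger O)\ge0$ for every polynomial $O$ of degree at most $K+1$ in the $\sigma_\mu$. Because $\binom{\hN}{l-1}=\sum_{|I|=l-1}\sigma_I^\dagger\sigma_I$, the terms dropped in deriving the moment bound of Eq.~(\ref{eq:tail}) are sums of such squares when $l\le K+1$. Moreover $\binom{\hN}l$ is a sum of $l$-atom operators, and $K+1\le n$. The same derivation therefore gives $\cE\big[\binom{\hN}{l}\big]\le P^l/l!$ for $l\le K+1$. These numbers are the traces of the diagonal blocks of $M$. The inequality $\|M'\|_1\le2[\Tr M\,\Tr(1-Q_{K-1})M]^{1/2}$ then gives Eq.~(\ref{eq:pos}).

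A solution that passes the positivity test is thus accurate to $\epsilon$ once $n$ exceeds a threshold of order $1+P+\ln[\|G\|/(\gamma\epsilon)]$. At fixed $P$, size and density enter only through this logarithm. In a planar lattice of fixed spacing and detuning, summing the $1/r$ couplings gives $\|G\|=O(\Gamma\sqrt N)$. The proof did not use the form of the closure. It therefore also gives a convergence rate for semidefinite relaxations of the type in Ref.~\cite{Robichon}, provided that they impose $M\ge0$ and the stationarity equations used above.

\subsection{Ceiling on the OD of a subradiant array}

We first show that $\gamma$ can be bounded independently of size. Take any finite subset of a rectangular lattice in the plane $z=0$, with spacings satisfying $(\lambda/2a_x)^2+(\lambda/2a_y)^2<1$. The Brillouin zone then lies inside the light cone, so there are no guided modes. With $\hat x(\bm q)=\sum_\mu x_\mu e^{-i\bm q\cdot\bm r_\mu}$, Eq.~(\ref{eq:angular}) takes the familiar form \cite{Asenjo}
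\begin{equation}
x^\dagger Dx=\frac{3\Gamma}{4\pi k^2}\int_{|\bm q|<k}d^2q\,\frac{1-q_x^2/k^2}{\sqrt{1-|\bm q|^2/k^2}}\,|\hat x(\bm q)|^2 .
\end{equation}
The weight is at least $\sqrt{1-q_x^2/k^2}$. Keeping only the Brillouin zone and using Parseval's identity gives
\begin{equation}
\gamma\ge\Gamma_c\sqrt{1-(\lambda/2a_x)^2},\qquad \Gamma_c=\frac{3\pi\Gamma}{k^2a_xa_y}.
\label{eq:gap}
\end{equation}
For the $0.8\lambda\times0.8\lambda$ array, $\Gamma_c\simeq0.373\Gamma$ and $\gamma\ge0.291\Gamma$. The Gaussian beam of Ref.~\cite{Wang}, with $w_0=2.5\lambda$ and peak Rabi frequency $\Omega_0=0.1\Gamma$, has $P\le\sum_\mu\Omega_\mu^2/\gamma^2<2$ at every array size. Equations (\ref{eq:main}) and (\ref{eq:lin}) are then uniform in size, and the cost (\ref{eq:cost}) is polynomial in $N$. The same holds for any other fixed $\Omega_0$.

Dense samples have a similar bound in the fast-motion model of trapped atoms \cite{Rusconi}. There the couplings are averaged over independent Gaussian displacements, which we take to have variance $\ell^2$ per axis. By Eq.~(\ref{eq:angular}), this replaces $f$ by $e^{-k^2\ell^2/2}f$ and $D$ by $e^{-k^2\ell^2}D+(1-e^{-k^2\ell^2})\Gamma$. Hence $P\le4\Phi_{\rm in}/[(1-e^{-k^2\ell^2})\Gamma]$, and in this model Result 2 is uniform over all geometries and densities.

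We return to fixed atoms. Incoherent scattering is known to degrade an atomic mirror \cite{Wang,RS23}. Its effect on the OD can be bounded without any truncation.

\medskip\noindent\textbf{Result 4.} \emph{For atoms in the plane $z=0$ illuminated from one side, at any detuning and driving strength, the exact OD of Eq.~(\ref{eq:T}) obeys}
\begin{equation}
{\rm OD}\le2\ln\Big(3+\frac1\eta\Big),\qquad
\eta=\frac{\gamma\,\Phi_{\rm in}^3}{2\big(\sum_\mu|f_\mu|^{4/3}\big)^3}.
\label{eq:ceil}
\end{equation}

Let $\beta_\mu=\langle\sigma_\mu\rangle$ and $e_\mu=\langle\sigma_\mu^\dagger\sigma_\mu\rangle$. Stationarity of $\hN$ gives $\langle R\rangle=2\,{\rm Re}\langle A\rangle$. The covariance matrix of the $\sigma_\mu$ is positive and $D\ge\gamma$, so
\begin{equation}
2\Phi_{\rm in}{\rm Re}(1-\cT)=\langle R\rangle\ge\beta^\dagger D\beta+\gamma\sum_\mu\big(e_\mu-|\beta_\mu|^2\big).
\end{equation}
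A planar sample radiates equally into both hemispheres, while the beam occupies only one. Equation (\ref{eq:angular}) thus gives $\beta^\dagger D\beta\ge2|f^\dagger\beta|^2/\Phi_{\rm in}=2\Phi_{\rm in}|1-\cT|^2$. Positivity of each single-atom state gives $|\beta_\mu|^2\le e_\mu(1-e_\mu)$, and hence $e_\mu-|\beta_\mu|^2\ge e_\mu^2\ge|\beta_\mu|^4$. H\"older's inequality gives $|f^\dagger\beta|^4\le(\sum_\mu|f_\mu|^{4/3})^3\sum_\mu|\beta_\mu|^4$. Together these yield
\begin{equation}
{\rm Re}\,\cT-|\cT|^2\ge\eta\,|1-\cT|^4 .
\end{equation}
It follows that $|\cT|\le1$ and $|\cT|\ge\eta(1-|\cT|)^3\ge\eta(1-3|\cT|)$, which is Eq.~(\ref{eq:ceil}).

For a Gaussian beam in the paraxial limit, $\Phi_{\rm in}=\Omega_0^2k^2w_0^2/(12\Gamma)$, and the sum of $|f_\mu|^{4/3}$ over the full lattice is $(\Omega_0/2)^{4/3}\,3\pi w_0^2/(4a_xa_y)$. A finite array has a smaller sum. In this limit the waist cancels,
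\begin{equation}
{\rm OD}\le2\ln\Big(3+\frac{27\,\Gamma_c^3}{8\gamma\,\Omega_0^2}\Big),
\end{equation}
and the ceiling is about $8.3$ for the $0.8\lambda$ array at $\Omega_0=0.1\Gamma$. The linear model instead predicts a diverging OD on the collective resonance as the array and beam grow \cite{Bettles,Shahmoon}. Saturation of the OD therefore persists when correlations of all orders are included.

\section{Conclusion}

We have shown that a driven atomic ensemble relaxes at a rate bounded below in terms of $\gamma$ and $P$ alone. As a result, its steady state and transmission can be computed at any driving strength with an error that falls faster than exponentially in the number of retained excitations. At fixed $P$ this bound is independent of the atom number and of the coherent RDDI. The same argument gives error bars for cumulant expansions of every order above the first. For lattices without guided modes, including the $0.8\lambda$ array of Ref.~\cite{Wang}, the exponential size of the Hilbert space is thus no obstacle in principle at fixed beam power, and the exact OD has a size-independent ceiling.

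The results have three limits. The constants are conservative: for the beam of Ref.~\cite{Wang}, Eq.~(\ref{eq:main}) becomes small only at cutoffs of order twenty, so it does not account for the observed accuracy of the lowest orders. We have not shown that cumulant solutions always pass the positivity test, and without it only Eq.~(\ref{eq:cum}) applies. Finally, for fixed point atoms in dense clouds, or in lattices with guided modes, $\gamma$ decreases with $N$. The bounds remain valid there but are no longer uniform at fixed flux, and that case remains open.

\end{document}
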